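\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,top=3cm,right=3cm,bottom=3cm]{geometry}
\usepackage{parskip}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{nota}[lemma]{Notation}
\newtheorem{ex}[lemma]{Example}
\newtheorem{rem}[lemma]{Remark}

\DeclareMathOperator{\Q}{\mathbf{Qcoh}}
\DeclareMathOperator{\M}{\mathbf{Mod}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\colim}{colim}
\newcommand{\Nil}{\mathrm{Nil}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fa}{\mathfrak{a}}
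\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\title{Tensorial schemes without quasi-compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Brandenburg (\cite{Br}) proved that projective schemes $X$ are \emph{tensorial}: the cocontinuous tensor functors $\Q(X) \to \Q(Y)$ are exactly the pullbacks along morphisms $Y \to X$. Brandenburg and Chirvasitu (\cite{BC}) extended this to quasi-compact quasi-separated schemes. We prove it for all reduced separated schemes, all locally noetherian schemes, and all quasi-separated schemes with a countable affine cover. For arbitrary quasi-separated $X$ and locally noetherian $Y$, we show that a cocontinuous tensor functor is a pullback if and only if it maps the nilradical into the nilradical. This condition can fail: over every field we construct a separated scheme of dimension two, covered by $\aleph_1$ affine open subschemes, which is not tensorial.
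\end{abstract}

\section*{Introduction}

A morphism $f : Y \to X$ induces a cocontinuous tensor functor $f^* : \Q(X) \to \Q(Y)$. Lurie (\cite{Lur}) characterized these functors by a tameness condition when $X$ is a geometric stack. Brandenburg (\cite{Br}) called a scheme $X$ \emph{tensorial} if no such condition is needed, that is, if
\[\Hom(Y,X) \to \Hom_{c\otimes}\bigl(\Q(X),\Q(Y)\bigr), \quad f \mapsto f^*\]
is an equivalence for every scheme $Y$. He proved that projective schemes are tensorial and left open whether all schemes are. The best published result for schemes, to our knowledge, is due to Brandenburg and Chirvasitu (\cite{BC}): every quasi-compact quasi-separated scheme is tensorial. There are versions for stacks by Sch\"appi (\cite{Sch}), Hall and Rydh (\cite{HR}) and Stefanich (\cite{Ste}), and a derived version for algebraic spaces by Bhatt (\cite{Bha}). All of these theorems assume that $X$ is quasi-compact. On the other hand, $f \mapsto f^*$ is fully faithful for every quasi-separated scheme (\cite{BC}), and tensorial schemes are closed under disjoint unions (\cite{Br}). This suggests that every quasi-separated scheme should be tensorial.

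We show that this is true for three large classes and false in general. \emph{A scheme is tensorial if it is reduced and separated, or locally noetherian, or quasi-separated with a countable affine open cover} (Theorem \ref{main}). For every quasi-separated $X$ and locally noetherian $Y$, \emph{the pullbacks are exactly the cocontinuous tensor functors which map the nilradical of $X$ into that of $Y$} (Theorem \ref{image}). Finally, \emph{there is a separated scheme of dimension two, covered by $\aleph_1$ affine open subschemes, which is not tensorial} (Theorem \ref{counter}). Thus reducedness cannot be omitted, and the bound on the size of the cover is optimal.

The first section fixes notation and recalls what we need from \cite{Br} and \cite{BC}. The second section treats the countable and the locally noetherian case, for which a small adaptation of the method of \cite{BC} suffices. That method rests on submodules of finite type; the third section proves the criterion on nilradicals by an argument which does not need them. The counterexample occupies the next two sections. In the fourth we obtain a tensor functor from a sufficiently rich system of projective curves in a scheme, and in the fifth we construct a scheme with such a system. The sixth section collects the results and gives a consequence for algebraic stacks.

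\section{Tensor functors}

Rings are commutative, and modules and ideals on a scheme are quasi-coherent. Tensor functors are additive and strong symmetric monoidal. In Sections 1--3, $X$ is a quasi-separated scheme, $Y$ is a scheme and $F : \Q(X) \to \Q(Y)$ is a cocontinuous tensor functor. We say that $F$ \emph{is a pullback} if it is isomorphic, as a tensor functor, to some $f^*$. We work over $\mathbb{Z}$. The statements over a base ring $R$ follow, because $f^*$ is $R$-linear exactly when $f$ is an $R$-morphism.

\begin{nota}
For an ideal $I \subseteq \O_X$ let $V(I)$ be its closed subscheme and $D(I)$ the open complement. Let $F[I] \subseteq \O_Y$ be the image of $F(I) \to F(\O_X) \cong \O_Y$. If $I$ is the image of a morphism $M \to \O_X$, then $F[I]$ is the image of $F(M) \to \O_Y$. Hence $I \mapsto F[I]$ preserves arbitrary sums and finite products of ideals. The nilradical of $\O_X$ is denoted by $\Nil_X$.
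\end{nota}

\begin{defi}[\cite{BC}]
Let $U \subseteq X$ be open. A \emph{$U$-isomorphism} is a morphism in $\Q(X)$ which is invertible over $U$. We call $F$ \emph{$U$-local} if it inverts all $U$-isomorphisms, and \emph{weakly $U$-local} if $F[I] = \O_Y$ for every ideal $I$ with $I|_U = \O_U$.
\end{defi}

\begin{prop}[Brandenburg--Chirvasitu] \label{known} \noindent
\begin{enumerate}
\item The functor $f \mapsto f^*$ is fully faithful, and being a pullback is Zariski local on $Y$.
\item If $U \subseteq X$ is a quasi-compact open subscheme, then $F$ is $U$-local if and only if it is the pullback along a morphism $Y \to U \subseteq X$.
\item If $F[I] = \O_Y$, then $F(I) \to \O_Y$ is an isomorphism.
\end{enumerate}
\end{prop}

\begin{proof}
For (1) see (\cite{BC}, 3.1.1 and 3.2.3). By (\cite{BC}, 2.3.6) the $U$-local functors are those which factor through $\Q(U)$, and $U$ is tensorial by the main theorem of \cite{BC}; this gives (2). For (3) we repeat the argument of (\cite{BC}, 3.3.2). The map $e : F(I) \to \O_Y$ satisfies $e(a) b = e(b) a$ for local sections $a,b$, because $I \to \O_X$ does. Choosing locally $b$ with $e(b)=1$ shows that $e$ is injective.
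\end{proof}

Let $g : X' \to X$ be an affine morphism. By (\cite{Br}, 4.2 and 4.3), every algebra homomorphism $F(g_* \O_{X'}) \to \O_Y$ yields a cocontinuous tensor functor
\[F' : \Q(X') \to \Q(Y), \quad F'(M) = F(g_* M) \otimes_{F(g_* \O_{X'})} \O_Y,\]
with $F \cong F' g^*$. We use this in two cases. The first is $X' = V(I)$ for an ideal with $F[I]=0$. The second is $Y = \Spec(A)$ and $X' = X \times \Spec(A)$, with the multiplication $A \otimes_{\mathbb{Z}} A \to A$; here $F'$ is $A$-linear.

\begin{lemma} \label{affine}
In this situation let $U \subseteq X$ be open and $U' = g^{-1}(U)$. Then $F$ is $U$-local if and only if $F'$ is $U'$-local. If $F$ is weakly $U$-local, then $F'$ is weakly $U'$-local.
\end{lemma}

\begin{proof}
The first claim holds because $g^*$ takes $U$-isomorphisms to $U'$-isomorphisms and $g_*$ takes $U'$-isomorphisms to $U$-isomorphisms. For the second, let $I'|_{U'} = \O_{U'}$ and let $I$ be the kernel of $\O_X \to g_*(\O_{X'}/I')$. Then $I|_U = \O_U$ and $F'[I'] \supseteq F[I] = \O_Y$.
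\end{proof}

\section{Ideals of finite type}

The next lemma is a variant of (\cite{BC}, 3.3.6) in which the finiteness assumption is placed on the ideal rather than on the modules.

\begin{lemma} \label{ft}
If $I \subseteq \O_X$ is of finite type and $F[I] = \O_Y$, then $F$ is $D(I)$-local.
\end{lemma}

\begin{proof}
Let $T$ be a module vanishing on $D(I)$. Since $I$ is of finite type, the submodule $T_n$ annihilated by $I^n$ is quasi-coherent, and $T = \bigcup_n T_n$. We have $F(T_n) = F(T_n) \otimes F(\O_X/I^n) = 0$, so $F(T)=0$. Thus $F$ inverts surjective $D(I)$-isomorphisms.

It remains to treat an inclusion $M \subseteq N$ which is an equality over $D(I)$. Let $N_n \subseteq N$ be the preimage of $(N/M)_n$ and consider
\[I^n \otimes M \longrightarrow I^n \otimes N_n \longrightarrow M \longrightarrow N_n.\]
By Proposition \ref{known}(3), $F$ inverts both composites of two consecutive arrows. Hence it inverts all three arrows. Now take the colimit over $n$.
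\end{proof}

\begin{prop} \label{enough}
Suppose that every quasi-compact open subset of $X$ has the form $D(I)$ with $I$ of finite type. Then $F$ is a pullback.
\end{prop}

\begin{proof}
The ideals $I$ of finite type with $D(I)$ quasi-compact have sum $\O_X$. Hence the ideals $F[I]$ have sum $\O_Y$, and the open sets $D(F[I])$ cover $Y$. Over $D(F[I])$ the functor $F$ is $D(I)$-local by Lemma \ref{ft}. Apply Proposition \ref{known}.
\end{proof}

\begin{lemma} \label{exist}
The hypothesis of Proposition \ref{enough} holds if $X$ is locally noetherian or has a countable affine open cover.
\end{lemma}

\begin{proof}
Let $U$ be a quasi-compact open subset and let $J$ be the radical ideal with $D(J)=U$. If $X$ is locally noetherian, then $J$ is of finite type. In the countable case, write $X$ as the union of quasi-compact open subsets $U = U_0 \subseteq U_1 \subseteq \cdots$. We construct ideals of finite type $I_n \subseteq J|_{U_n}$ with $I_0 = \O_U$ and $I_{n+1}|_{U_n} = I_n$; these glue to the required ideal. Given $I_n$, the local sections of $J|_{U_{n+1}}$ whose restrictions to $U_n$ lie in $I_n$ form a quasi-coherent ideal extending $I_n$. It is the directed union of its subideals of finite type (\cite{EGA}, 6.9.9). Since $U_n$ is quasi-compact, one of them restricts to $I_n$.
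\end{proof}

\section{The nilradical}

In general there are too few ideals of finite type for the preceding argument. The aim of this section is the following substitute.

\begin{thm} \label{nil}
Assume that $X$ is separated or that $Y$ is locally noetherian. If every stalk of $F[\Nil_X]$ is a nilpotent ideal, then $F$ is a pullback.
\end{thm}

As in \cite{BC}, we begin by passing to local rings.

\begin{lemma} \label{stalks}
If $F_y : \Q(X) \to \M(\O_{Y,y})$ is a pullback for every $y \in Y$, then so is $F$.
\end{lemma}

\begin{proof}
If $I$ runs through the ideals for which $D(I)$ is affine, the open sets $D(F[I])$ cover $Y$. So we may assume that $F[I]=\O_Y$ with $U = D(I)$ affine. The morphism inducing $F_y$ then factors through $U$, so that $F_y$ is $U$-local for all $y$. Hence $F$ is $U$-local.
\end{proof}

Now let $Y = \Spec(A)$ for a local ring $(A,\fm)$. There is an affine open $j : U \to X$ such that $F$ is weakly $U$-local. Otherwise we could choose for each affine open $U$ an ideal $I_U$ with $I_U|_U = \O_U$ and $F[I_U] \subseteq \fm$, although $\sum_U I_U = \O_X$. We fix such a $U$ and put
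\[K = \ker(\O_X \to j_* \O_U).\]
Since $X$ is quasi-separated, $j_*$ preserves quasi-coherence and filtered colimits.

\begin{lemma} \label{graph}
Suppose that $F[K]=0$. Then $F$ factors through an $A$-linear cocontinuous tensor functor $F' : \Q(X') \to \M(A)$, where $X' \subseteq X \times \Spec(A)$ is a closed subscheme in which the preimage $U'$ of $U$ maps to $\Spec(A)$ by a closed immersion.
\end{lemma}

\begin{proof}
Replacing $X$ by $V(K)$, we may assume $\O_X \subseteq j_* \O_U$. For $b \in \Gamma(U,\O_U)$ let $I_b$ be the kernel of $b : \O_X \to j_* \O_U/\O_X$. There are two morphisms $\iota_b,\mu_b : I_b \to \O_X$, the inclusion and the multiplication by $b$. Since $I_b|_U = \O_U$, the map $F(\iota_b)$ is invertible. Hence $F(\mu_b) = a_b F(\iota_b)$ for some $a_b \in A$.

On $X \times \Spec(A)$ let $J$ be the ideal generated by the images of all $\mu_b - a_b \iota_b$. The $A$-linear extension of $F$ sends these morphisms to zero, so it factors through $X' = V(J)$. Over $U$, the ideal $J$ is generated by the elements $b \otimes 1 - 1 \otimes a_b$. Thus $A \to \Gamma(U',\O_{U'})$ is surjective.
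\end{proof}

\begin{prop} \label{sep}
Assume that $X$ is separated or that $A$ is artinian. If $F[K]$ is nilpotent, then $F$ is $U$-local.
\end{prop}

\begin{proof}
First suppose $F[K]=0$ and apply Lemma \ref{graph}. We claim that $U'$ is closed in $X'$. If $X$ is separated, this holds because $U' \to \Spec(A)$ is a closed immersion and $X' \to \Spec(A)$ is separated. If $A$ is artinian, then $U'$ has at most one point, which is rational over $A/\fm$, and a rational point of a scheme over a field is closed. Therefore $U' = D(I)$ for an ideal $I$ generated by an idempotent. By Lemma \ref{affine} we have $F'[I]=A$. So $F'$ is $U'$-local by Lemma \ref{ft}, and $F$ is $U$-local.

In general put $\fa = F[K]$. The first case shows that $F(-) \otimes_A A/\fa$ is $U$-local. Since $K|_U=0$, we get $F(K) = \fa F(K)$. As $\fa$ is nilpotent, $F(K)=0$, and we are in the first case.
\end{proof}

\begin{prop} \label{noeth}
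Assume that $A$ is noetherian. If $F[K]$ is nilpotent, then $F$ is $U$-local.
\end{prop}

\begin{proof}
By Proposition \ref{sep}, the functors $F_n = F(-) \otimes_A A/\fm^n$ are $U$-local. Hence $F[I]+\fm^n$ depends only on $I|_U$, and Krull's intersection theorem gives:
\begin{equation} \label{krull}
F[I] \text{ depends only on } I|_U.
\end{equation}
In particular $F[K]=0$. By Lemma \ref{graph} we may assume that $X$ is an $A$-scheme, $F$ is $A$-linear and $U \to \Spec(A)$ is a closed immersion. According to Lemma \ref{affine}, $F$ remains weakly $U$-local and the $F_n$ remain $U$-local, so \eqref{krull} still holds. Passing to $V(K)$ once more, we may also assume that $U$ is dense in $X$.

\emph{Step 1: If $T|_U = 0$, then $F(T)=0$.} For an ideal $\fa \subseteq A$ let $T_\fa \subseteq T$ be the submodule annihilated by $\fa$, and let $K_\fa$ be the kernel of $\O_X \to j_*(\O_U/\fa \O_U)$. By \eqref{krull} we have $F[K_\fa] = F[\fa \O_X] = \fa$. Since $\fa$ annihilates $F(T_\fa)$, the functor $F$ sends the multiplication $K_\fa \otimes T_\fa \to T_\fa$ to zero. It therefore suffices to show that
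\[\textstyle\bigoplus_\fa K_\fa \otimes T_\fa \longrightarrow T\]
is surjective over every affine open $W \subseteq X$. Choose $\fb \subseteq A$ with $U \cap W = U \cap X_\fb$, where $X_\fb = D(\fb \O_X)$. The scheme $W \cap X_\fb$ is separated over $D(\fb) \subseteq \Spec(A)$, and $U \cap X_\fb \to D(\fb)$ is a closed immersion. So $U \cap X_\fb$ is closed in $W \cap X_\fb$. It is also dense, whence $W \cap X_\fb \subseteq U$. It follows that $T|_W = \bigcup_n T_{\fb^n}|_W$. Moreover $K_{\fb^n}|_W = \O_W$, because $U \cap W \subseteq X_\fb$. This proves the surjectivity.

\emph{Step 2: If $M|_U$ is of finite type, then $F(M)$ is finitely generated.} By Step 1, $F$ inverts surjective $U$-isomorphisms. Being weakly $U$-local, it therefore inverts every $U$-isomorphism $L \to \O_X$. A section $m$ of $M|_U$ defines $\O_X \to j_* j^* M$, and for the fiber product $L_m = \O_X \times_{j_* j^* M} M$ we get $F(L_m) \cong A$. If $m$ runs through a finite set of generators, the cokernel of $\bigoplus_m L_m \to M$ vanishes on $U$. The claim follows from Step 1.

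\emph{Step 3.} Let $\phi : M \to N$ be a $U$-isomorphism. If $N|_U$ is of finite type, then $F(\phi)$ is a map of finitely generated $A$-modules which is bijective modulo every $\fm^n$, hence bijective. In general $N$ is the directed union of the preimages $N'$ of the modules $j_* P$, where $P \subseteq N|_U$ is of finite type. Then $\phi$ is the colimit of the maps $\phi^{-1}(N') \to N'$, and $F$ inverts each of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nil}]
By Lemma \ref{stalks} we may assume that $Y = \Spec(A)$ with $A$ local. Choose $U$ and $K$ as above and let $I$ be the radical ideal with $D(I)=U$. The ideal $KI$ vanishes at every point of $X$, so $KI \subseteq \Nil_X$. Since $F[I]=A$, the ideal $F[K] = F[KI] \subseteq F[\Nil_X]$ is nilpotent. By Proposition \ref{sep} or \ref{noeth}, $F$ is $U$-local, hence a pullback.
\end{proof}

\section{Projective curves}

Fix a field $k$. In this section and the next, schemes, morphisms and products are over $k$. We will prove:

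\begin{thm} \label{counter}
There are a separated $k$-scheme $X$ of dimension two, covered by $\aleph_1$ affine open subschemes, and a $k$-linear cocontinuous tensor functor $\Q(X) \to \M(k)$ which is not a pullback.
\end{thm}

Let $P$ be a projective scheme. For a coherent module $M$ on $P$ put $h_P(M) = \Hom(M,\O_P)$, a finite-dimensional vector space. The tensor functor $\M(k) \to \Q(P)$, $V \mapsto V \otimes \O_P$, has a left adjoint $L_P$. It is given by $L_P(M) = h_P(M)^\vee$ for coherent $M$, and by filtered colimits in general. Being left adjoint to a tensor functor, $L_P$ is cocontinuous and oplax symmetric monoidal (\cite{Kel}). The structure maps
\[\delta : L_P(M \otimes N) \to L_P(M) \otimes L_P(N), \qquad L_P(\O_P) \to k\]
are dual, for coherent modules, to the product map $h_P(M) \otimes h_P(N) \to h_P(M \otimes N)$ and to $k \to H^0(P,\O_P)$. We also apply $h_P$ and $L_P$ to modules on a scheme containing $P$, by restricting first. A closed immersion $P \subseteq P'$ induces a transformation $L_P \to L_{P'}$ which respects the structure maps. The functor of Theorem \ref{counter} will be a filtered colimit of functors $L_P$, chosen so that $\delta$ becomes invertible.

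We will use the K\"unneth formula $h_{P \times P'}(M \boxtimes N) = h_P(M) \otimes h_{P'}(N)$. It holds for line bundles, and hence for coherent modules, since both sides turn cokernels into kernels in each variable.

\begin{defi}
A \emph{curve} is a nonempty projective scheme of pure dimension one without embedded points. It need not be reduced. A curve $C$ is \emph{$\O$-connected} if $H^0(C,\O_C)=k$.
\end{defi}

The scheme-theoretic union of two curves $C,C'$ in a separated scheme is a curve. Indeed, its structure sheaf embeds into the finite algebra $\O_C \times \O_{C'}$. So the union is of finite type by the Artin--Tate lemma, has no embedded points, and is proper of dimension one, hence projective.

\begin{nota} \label{sigma}
Let $x$ be the coordinate on $\A^1 \subseteq \P^1$. For $c \geq 1$ let $D_c = \Spec k[x^{-1}]/(x^{-c})$ be the $c$-fold point at $\infty$. For every curve $C$ fix a finite morphism $\pi : C \to \P^1$. It is flat because $C$ is Cohen--Macaulay. With $\Delta \subseteq \P^1 \times \P^1$ the diagonal, put
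\[W_c = \pi^{-1}(D_c) \subseteq C, \qquad Z_c = (\pi \times \pi)^{-1}(c \Delta) \subseteq C \times C.\]
Thus $W_c$ is a finite scheme, and $Z_c$ is a curve which is finite over both factors. We embed $C$ diagonally into $Z_c$ and define two closed subschemes of $C \times C \times \P^1$:
\begin{align*}
\Sigma_c &= (C \times \P^1) \cup (Z_c \times D_c),\\
\Gamma_c &= (C \times \{0\}) \cup (W_c \times \P^1) \cup (Z_c \times D_c).
\end{align*}
Then $\Gamma_c \subseteq \Sigma_c$ is a curve containing $C = C \times \{0\}$. The two projections $p,q : \Sigma_c \to C \times \P^1$ are finite. Over $\A^1$ the scheme $\Sigma_c$ is $C \times \A^1$, and both projections are the identity. For a coherent module $M$ on $C$ and $i \geq 0$ write $M\langle i \rangle = M \boxtimes \O_{\P^1}(-i\infty)$. Over $\A^1$ this is the pullback of $M$. In particular $p^* M\langle i \rangle$ and $q^* M\langle i \rangle$ restrict to $M$ on $C$.
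\end{nota}

The following is a form of the lemma of Enriques--Severi--Zariski.

\begin{lemma} \label{esz}
Let $M,N$ be coherent modules on a curve $C$. For all large $c$, the map $h_C(M) \to h_{W_c}(M)$ is injective and the map $h_C(M) \otimes h_C(N) \to h_{Z_c}(M \boxtimes N)$ is bijective.
\end{lemma}

\begin{proof}
Put $\O_C(1) = \pi^* \O(1)$. Since $\pi_* \O_C$ is a vector bundle on $\P^1$, we have $H^0(C,\O_C(-c))=0$ for large $c$. Choose presentations of $M$ and $N$ by finite sums of twists of $\O_C$. The kernel of the first map is $\Hom(M,\O_C(-c))$, which vanishes for large $c$.

The module $M \boxtimes N$ is presented by finite sums of line bundles $E = \O_C(-a) \boxtimes \O_C(-b)$, and the ideal of $Z_c$ is $\O_C(-c) \boxtimes \O_C(-c)$. For large $c$ the groups $H^0$ and $H^1$ of $\O_C(a-c) \boxtimes \O_C(b-c)$ vanish, since neither factor has sections. So $h_{C \times C}(E) \to h_{Z_c}(E)$ is bijective. Taking kernels gives the same for $M \boxtimes N$.
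\end{proof}

\begin{prop} \label{filler}
Let $M,N$ be coherent modules on an $\O$-connected curve $C$. There is an integer $c_0$ with the following property. Let $i,j \geq 0$ and $c > \max(c_0,i+j)$, and put $\cM = p^* M\langle i \rangle$ and $\cN = q^* N\langle j \rangle$. Then there is a linear map
\[\theta : h_{\Gamma_c}(\cM \otimes \cN) \to h_C(M) \otimes h_C(N)\]
such that
\begin{enumerate}
\item the product map sends $\theta(\gamma)$ to $\gamma|_C \in h_C(M \otimes N)$, for all $\gamma$;
\item $\theta(\lambda \mu) = \lambda|_C \otimes \mu|_C$ for all $\lambda \in h_{\Gamma_c}(\cM)$ and $\mu \in h_{\Gamma_c}(\cN)$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $c_0$ such that for $c > c_0$ the injectivity in Lemma \ref{esz} holds for $M$, $N$ and $M \otimes N$, and the bijectivity holds for the pairs $(M,N)$, $(M,\O_C)$ and $(\O_C,N)$. For $0 \leq l < c$ the space
\[E_l = H^0(D_c,\O(l\infty)) = x^l k[x^{-1}]/x^{l-c} k[x^{-1}]\]
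has the basis $x^\nu$, $l-c < \nu \leq l$. It contains $H^0(\P^1,\O(l\infty))$ as the span of $1,x,\dotsc,x^l$.

Let $l=i+j$ and $\gamma \in h_{\Gamma_c}(\cM \otimes \cN)$. The restriction of $\gamma$ to $Z_c \times D_c$ is an element
\[\sum_{l-c < \nu \leq l} \gamma_\nu x^\nu \in h_{Z_c}(M \boxtimes N) \otimes E_l = h_C(M) \otimes h_C(N) \otimes E_l.\]
We define $\theta(\gamma) = \gamma_0$. Let $\bar\gamma_\nu \in h_C(M \otimes N)$ be the image of $\gamma_\nu$ under the product map, that is, its restriction to the diagonal. The restriction of $\gamma$ to $W_c \times \P^1$ is a polynomial in $x$ of degree at most $l$ with coefficients in $h_{W_c}(M \otimes N)$. Its constant term is the restriction of $\gamma|_C$ to $W_c$. Compare the two expressions on $W_c \times D_c$. Since $h_C(M \otimes N) \to h_{W_c}(M \otimes N)$ is injective, we find
\[\bar\gamma_\nu = 0 \text{ for } \nu < 0, \qquad \bar\gamma_0 = \gamma|_C.\]
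This proves (1).

Apply the same computation with $(\O_C,0)$ in place of $(N,j)$. Since $h_C(\O_C)=k$, the product map is now bijective. Hence $\lambda$ restricts on $Z_c \times D_c$ to $\sum_{\nu=0}^{i} (\lambda_\nu \otimes 1) x^\nu$ with $\lambda_0 = \lambda|_C$. Likewise $\mu$ restricts to $\sum_{\nu=0}^{j} (1 \otimes \mu_\nu) x^\nu$ with $\mu_0 = \mu|_C$. The coefficient of $x^0$ in their product is $\lambda_0 \otimes \mu_0$, which proves (2).
\end{proof}

\begin{defi} \label{rich}
Let $\cP$ be a nonempty set of closed subschemes of a scheme $X$, all of them curves, which is directed under inclusion. We call $\cP$ \emph{rich} if the following hold.
\begin{enumerate}
\item Every member of $\cP$ is contained in an $\O$-connected member.
\item Let $C \in \cP$, let $M,N$ be coherent modules on $C$, and let $M',N' \in \Q(X)$. Let $\alpha : M \to M'|_C$, $\beta : N \to N'|_C$ and an integer $c_0$ be given. Then there are $i,j \geq 0$, $c > \max(c_0,i+j)$ and a closed immersion $\Gamma_c \to X$, extending $C \subseteq X$ and with image in $\cP$, such that $\alpha$ and $\beta$ extend to morphisms
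\[p^* M\langle i \rangle|_{\Gamma_c} \to M'|_{\Gamma_c}, \qquad q^* N\langle j \rangle|_{\Gamma_c} \to N'|_{\Gamma_c}.\]
\end{enumerate}
\end{defi}

\begin{prop} \label{functor}
If $\cP$ is rich, then $F = \colim_{C \in \cP} L_C : \Q(X) \to \M(k)$ is a $k$-linear cocontinuous tensor functor, and it is not a pullback.
\end{prop}

\begin{proof}
As a colimit of the $L_C$, the functor $F$ is $k$-linear, cocontinuous and oplax symmetric monoidal. The colimit may be taken over the $\O$-connected members of $\cP$, so $F(\O_X) \to k$ is bijective. We have to show that $\delta : F(M' \otimes N') \to F(M') \otimes F(N')$ is bijective.

Let $C \in \cP$ be $\O$-connected and let $M \subseteq M'|_C$ and $N \subseteq N'|_C$ be coherent submodules. They give a commutative square
\[\begin{array}{ccc}
L_C(M \otimes N) & \xrightarrow{\ \delta_C\ } & L_C(M) \otimes L_C(N)\\[1mm]
{\scriptstyle u}\big\downarrow & & \big\downarrow{\scriptstyle v}\\[1mm]
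F(M' \otimes N') & \xrightarrow{\ \ \delta\ \ } & F(M') \otimes F(N').
\end{array}\]
Take $c_0$ from Proposition \ref{filler} and apply Definition \ref{rich}(2) to the two inclusions. The extensions obtained in this way induce the second arrow in
\[d : L_C(M) \otimes L_C(N) \xrightarrow{\ \theta^\vee\ } L_{\Gamma_c}(\cM \otimes \cN) \longrightarrow L_{\Gamma_c}(M' \otimes N') \longrightarrow F(M' \otimes N').\]
The two properties of $\theta$ give $d \delta_C = u$ and $\delta d = v$.

All colimits involved are filtered. Hence every element of $F(M') \otimes F(N')$ has the form $v(\eta)$ for suitable $C,M,N$, and then it equals $\delta(d \eta)$. Likewise every element of $\ker(\delta)$ has the form $u(\xi)$ with $\delta_C(\xi)=0$ for suitable $C,M,N$, and then it equals $d(\delta_C \xi)=0$. So $F$ is a tensor functor.

Suppose $F \cong f^*$. Since $F$ is $k$-linear, $f$ is a rational point, hence a closed immersion, and $f^* f_* k = k$. But $L_C(f_* k)=0$ for every curve $C$, because $\O_C$ has no nonzero submodule of finite length. Thus $F(f_* k)=0$, a contradiction.
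\end{proof}

\section{The Tychonoff plank}

We now construct a scheme with a rich set of curves, by attaching new pieces infinitely often.

\begin{defi}
A scheme is \emph{admissible} if it is separated, has dimension at most two, and is covered by at most $\aleph_1$ affine open subschemes. An \emph{enlargement} of a scheme $B$ consists of an admissible scheme $G$ containing $B$ as a closed subscheme, an open subscheme $G^\circ$ with $B \subseteq G^\circ \subseteq G$, and an affine morphism $r : G^\circ \to B$ which is the identity on $B$.
\end{defi}

Enlargements of closed subschemes can be attached simultaneously. This is an elementary case of pinching (compare \cite{Fer}).

\begin{lemma} \label{wedge}
Let $Y$ be admissible and let $(B_\lambda)$ be a family of at most $\aleph_1$ closed subschemes, with enlargements $(G_\lambda,G_\lambda^\circ,r_\lambda)$. There is an enlargement $(G,G^\circ,r)$ of $Y$ with closed immersions $G_\lambda \to G$ extending $B_\lambda \subseteq Y$, such that $G_\lambda^\circ \subseteq G^\circ$ and $r$ restricts to $r_\lambda$.
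\end{lemma}

\begin{proof}
Write $r_{\lambda *} \O_{G_\lambda^\circ} = \O_{B_\lambda} \oplus I_\lambda$, where $I_\lambda$ is the ideal of $B_\lambda$. Let $r : G^\circ \to Y$ be the spectrum of the algebra $\O_Y \oplus \bigoplus_\lambda I_\lambda$ with $I_\lambda I_\mu = 0$ for $\lambda \neq \mu$. It contains $Y$ and the $G_\lambda^\circ$ as closed subschemes. These cover it, because a prime ideal contains all but at most one of the $I_\lambda$. The ideal of $G_\lambda^\circ$ is annihilated by $I_\lambda$, so $G_\lambda^\circ \setminus B_\lambda = D(I_\lambda)$ is an open subscheme of $G^\circ$. Along these pairwise disjoint open subschemes we glue the schemes $H_\lambda = G_\lambda \setminus B_\lambda$ to $G^\circ$, and call the result $G$.

Then $G$ is covered by its closed subschemes $Y$ and $G_\lambda$. Hence it has dimension at most two and is a union of at most $\aleph_1$ quasi-compact subsets, so it is covered by at most $\aleph_1$ affine open subschemes. The open subschemes $G^\circ$ and $H_\lambda$ are separated, and the $H_\lambda$ are pairwise disjoint. Finally $G^\circ \cap H_\lambda \to G_\lambda^\circ \times H_\lambda \subseteq G^\circ \times H_\lambda$ is a closed immersion because $G_\lambda$ is separated. Thus $G$ is separated.
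\end{proof}

We associate two enlargements to a curve $C$, one for each condition in Definition \ref{rich}.

\begin{ex} \label{exE}
By Lemma \ref{esz} there is a finite subscheme $W \subseteq C$ such that $H^0(C,\O_C) \to H^0(W,\O_W)$ is injective. Let $E(C)$ be the spectrum over $\P^1$ of the subalgebra
\[\O_{\P^1} + H^0(W,\O_W) \otimes \O_{\P^1}(-\infty) \subseteq H^0(W,\O_W) \otimes \O_{\P^1}.\]
As a module this is the sum of $\O_{\P^1}$ and copies of $\O_{\P^1}(-1)$, so $E(C)$ is an $\O$-connected curve. It is an enlargement of $W = W \times \{0\}$, with $E(C)^\circ = W \times \A^1$. Once it has been attached along $W$, the curve $C \cup E(C)$ is $\O$-connected: a function on it is constant on $E(C)$, hence on $W$, hence on $C$.
\end{ex}

The second enlargement is modelled on the deleted Tychonoff plank of general topology. Let $\Omega$ be the set of countable ordinals. Choose a function $c : \Omega \times \Omega \to \mathbb{Z}_{\geq 1}$ such that, for every $t$, the map $s \mapsto c(s,t)$ is injective on the countable set $\{s : s < t\}$. Uncountability enters only through the following standard observation.

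\begin{lemma} \label{colour}
For all functions $i,j : \Omega \to \mathbb{N}$ and every integer $c_0$ there are $s,t \in \Omega$ with $c(s,t) > \max(c_0,i(s)+j(t))$.
\end{lemma}

\begin{proof}
Choose a countably infinite subset on which $i$ is constant, and choose $t$ above all its elements. Then $c(-,t)$ is unbounded on this subset.
\end{proof}

\begin{ex} \label{exG}
Let $\bar\Omega$ be the spectrum of the algebra of functions $\Omega \to k$ which are constant outside a finite set. Its underlying space is the one-point compactification of the discrete set $\Omega$. In $\bar\Pi = \bar\Omega \times \bar\Omega$, the \emph{rows} $\{s\} \times \bar\Omega$ and the \emph{columns} $\bar\Omega \times \{t\}$, for $s,t \in \Omega$, are open and closed. Let $\Pi \subseteq \bar\Pi$ be their union.

For $s \in \Omega$ let $p_s : S_s \to C \times \P^1$ be the spectrum of the algebra
\[\O_{C \times \P^1} \oplus \bigoplus_{t \in \Omega} p_* \O_{\Sigma_{c(s,t)}}\]
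obtained by adjoining a unit to the direct sum. The scheme $S_s$ is integral over $C \times \P^1$, hence quasi-compact, separated and of dimension at most two. The units of the summands define a morphism from $S_s$ to the row $\{s\} \times \bar\Omega$. Its fiber over $(s,t)$ is an open and closed copy of $\Sigma_{c(s,t)}$, on which $p_s$ equals $p$. In the same way, using $q$ in place of $p$ and summing over $s$, we define $q_t : S'_t \to C \times \P^1$ over each column. Glue $S_s$ to $S'_t$ along $\Sigma_{c(s,t)}$, for all $s,t$; there are no triple intersections. We obtain a separated morphism $S \to \Pi \times \P^1$. Since $p$ and $q$ are the identity over $\A^1$,
\[S|_{\A^1} = C \times \Pi \times \A^1.\]

It remains to contract $\Pi$ over $x=0$. Let $T = \Spec\bigl(k \oplus x\,\O(\bar\Pi)[x]\bigr)$ be the cone over $\bar\Pi$, with vertex $\tau \in T(k)$. It is integral over $\A^1$. The natural map $\bar\Pi \times \A^1 \to T$ sends $\bar\Pi \times \{0\}$ to $\tau$, is an isomorphism over $x \neq 0$, and is a closed immersion on each line $\{(s,t)\} \times \A^1$. Define $G(C)$ by gluing $C \times T$ and $S|_{\P^1 \setminus \{0\}}$ along their common open subscheme $C \times \Pi \times (\A^1 \setminus \{0\})$.

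These two pieces are the preimages of $T$ and of $\Pi \times (\P^1 \setminus \{0\})$ under the evident morphism
\[G(C) \longrightarrow T \cup \bigl(\Pi \times (\P^1 \setminus \{0\})\bigr),\]
which is therefore separated. Its target is open in $T \cup \bigl(\bar\Pi \times (\P^1 \setminus \{0\})\bigr)$, and this scheme is affine over $\P^1$. Hence $G(C)$ is separated, and so it is admissible. It is an enlargement of $C = C \times \{\tau\}$, with $G(C)^\circ = C \times T$ and $r$ the projection.

There is a morphism $\sigma : S \to G(C)$ which is the identity over $\P^1 \setminus \{0\}$ and the contraction over $\A^1$. It restricts to a closed immersion on each $\Sigma_{c(s,t)}$, as one checks over the two pieces. Thus every pair $(s,t)$ gives a copy of the curve $\Gamma_{c(s,t)}$ in $G(C)$ which extends $C \subseteq G(C)$.
\end{ex}

\begin{proof}[Proof of Theorem \ref{counter}]
\emph{The scheme.} We define admissible schemes $Y_n$ and sets $\cP_n$ of at most $\aleph_1$ curves in $Y_n$. Let $Y_0 = \P^1$ and $\cP_0 = \{\P^1\}$. Given $Y_n$ and $\cP_n$, attach $E(C)$ and $G(C)$ for every $C \in \cP_n$ by Lemma \ref{wedge}. This gives an enlargement $Y_{n+1}$ of $Y_n$ with retraction $r_n : Y_{n+1}^\circ \to Y_n$. Let $\cP_{n+1}$ be the closure under finite unions of the set formed by the members of $\cP_n$, the curves $E(C)$ and all the curves $\Gamma_{c(s,t)} \subseteq G(C)$. Note that a curve in $\cP_m$ receives a new copy of $G(C)$ at every step $n \geq m$.

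For $m \leq n$ define open subschemes $Y_{m,n} \subseteq Y_n$ by $Y_{m,m} = Y_m$ and $Y_{m,n+1} = r_n^{-1}(Y_{m,n})$. The maps $r_n$ are affine, so $X_m = \varprojlim_n Y_{m,n}$ is a scheme with an affine morphism $\rho_m : X_m \to Y_m$. We have $X_m = \rho_{m+1}^{-1}(Y_{m+1}^\circ)$, an open subscheme of $X_{m+1}$ on which $\rho_m = r_m \rho_{m+1}$. Put
\[X = \bigcup_m X_m.\]
Each $X_m$ is separated and covered by at most $\aleph_1$ affine open subschemes, so the same holds for their increasing union $X$. A finite strict chain of prime ideals in a filtered colimit of rings is already strict at some stage, so $\dim X \leq 2$.

The inclusions $Y_m \subseteq Y_{m,n}$ define a section of $\rho_m$. These sections embed the $Y_m$ compatibly as subschemes of $X$. In particular $\dim X = 2$. The members of $\cP = \bigcup_n \cP_n$ are proper, hence closed in $X$, and $\cP$ is directed. By Proposition \ref{functor} it remains to show that $\cP$ is rich. Condition (1) holds by Example \ref{exE}. For condition (2), let $C \in \cP_m$, $\alpha : M \to M'|_C$, $\beta : N \to N'|_C$ and $c_0$ be given.

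\emph{Extension to a cone.} For $n \geq m$ put $C_n = \rho_n^{-1}(C) \subseteq X_n$, an affine $C$-scheme via $\rho_n$. Since $C \subseteq r_n^{-1}(C)$, the $C_n$ form a decreasing sequence of closed $C$-subschemes of $C_m$. Their scheme-theoretic intersection is $C$. Indeed, locally over $C$, a function on $C_m$ comes from the preimage of $C$ in some $Y_{m,n}$. If it vanishes on $C$, then it vanishes on $\rho_n^{-1}(C) = C_n$. Therefore
\[M'|_C = \colim_n\, \rho_{n*}(M'|_{C_n}).\]
Since $M$ is coherent, $\alpha$ lifts for large $n$ to a morphism $\rho_n^* M \to M'|_{C_n}$. The same holds for $\beta$; fix an $n$ which works for both. Consider the copy of $G(C)$ attached to $Y_n$. Its open part $C \times T$ lies in $C_n$, and $\rho_n$ restricts to the projection $\mathrm{pr} : C \times T \to C$. Thus $\alpha$ and $\beta$ extend to morphisms
\[\mathrm{pr}^* M \to M'|_{C \times T}, \qquad \mathrm{pr}^* N \to N'|_{C \times T}.\]

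\emph{Extension over infinity.} Pull back the first of these along $\sigma$. For each $s \in \Omega$ we get a morphism $p_s^* M\langle 0 \rangle \to \sigma^* M'$ over $S_s|_{\A^1}$, the locus where the canonical section of $\O_{\P^1}(\infty)$ does not vanish. The scheme $S_s$ is quasi-compact and separated. The module $p_s^* M\langle 0 \rangle$ is finitely presented, so the sheaf of homomorphisms from it to $\sigma^* M'$ is quasi-coherent. By (\cite{Har}, II.5.14) our morphism extends, for some $i(s) \geq 0$, to
\[p_s^* M\langle i(s) \rangle \to \sigma^* M'|_{S_s}.\]
In the same way we obtain, for each $t \in \Omega$, an integer $j(t) \geq 0$ and a morphism $q_t^* N\langle j(t) \rangle \to \sigma^* N'|_{S'_t}$. Choose $(s,t)$ as in Lemma \ref{colour} and restrict both morphisms to $\Gamma_{c(s,t)} \subseteq \Sigma_{c(s,t)} = S_s \cap S'_t$, where $p_s = p$ and $q_t = q$. On $C \times \{0\}$ they are $\alpha$ and $\beta$. This is condition (2).
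\end{proof}

\section{Tensorial schemes}

\begin{thm} \label{main}
A scheme $X$ is tensorial in each of the following cases:
\begin{enumerate}
\item $X$ is separated and $\Nil_X$ is nilpotent, for instance $X$ is separated and reduced;
\item $X$ is locally noetherian;
\item $X$ is quasi-separated and has a countable affine open cover.
\end{enumerate}
\end{thm}

\begin{proof}
In each case $X$ is quasi-separated, so $f \mapsto f^*$ is fully faithful. Essential surjectivity follows from Theorem \ref{nil} in the first case, and from Proposition \ref{enough} and Lemma \ref{exist} in the other two.
\end{proof}

\begin{thm} \label{image}
Let $X$ be quasi-separated and $Y$ locally noetherian, or let $X$ be separated and $Y$ reduced. Then $f \mapsto f^*$ is an equivalence between $\Hom(Y,X)$ and the category of cocontinuous tensor functors $F : \Q(X) \to \Q(Y)$ with $F[\Nil_X] \subseteq \Nil_Y$.
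\end{thm}

\begin{proof}
Every pullback satisfies the condition. Conversely, the stalks of $\Nil_Y$ are nilpotent, so Theorem \ref{nil} applies.
\end{proof}

Together with Theorem \ref{counter}, the third case of Theorem \ref{main} gives:

\begin{cor}
The least number of affine open subschemes which can cover a non-tensorial quasi-separated scheme is $\aleph_1$. The same is true for separated schemes over any given field. \qed
\end{cor}

\begin{rem}
Let $X$ and $F$ be as in Theorem \ref{counter}. Then $X_{\mathrm{red}}$ is tensorial, and so is every countable union of affine open subschemes of $X$. By Theorem \ref{image} we have $F[\Nil_X]=k$. So $F$ inverts the inclusion of the nilradical, and behaves like a point of $X$ lying outside $X_{\mathrm{red}}$.
\end{rem}

Stefanich (\cite{Ste}, Theorem 1.0.3) proved the next statement for quasi-compact stacks with affine diagonal. The method of Section 2 extends it.

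\begin{cor}
Let $X$ be an algebraic stack with affine diagonal which is locally noetherian or a countable union of quasi-compact open substacks. For every scheme $Y$, the functor $f \mapsto f^*$ is an equivalence from $\Hom(Y,X)$ to the groupoid of cocontinuous tensor functors $\Q(X) \to \Q(Y)$ and tensor isomorphisms.
\end{cor}

\begin{proof}
Both sides are Zariski stacks in $Y$. For a quasi-compact open $U \subseteq X$, Stefanich's theorem and the purely categorical statement (\cite{BC}, 2.3.6) identify $\Hom(Y,U)$ with the groupoid of $U$-local functors. These $U$ form a directed set, and locally on $Y$ every morphism to $X$ factors through one of them. So it suffices to see that every $F$ is, locally on $Y$, $U$-local for some $U$. This is shown by the proofs of Lemma \ref{ft}, Proposition \ref{enough} and Lemma \ref{exist}. The only change is that (\cite{EGA}, 6.9.9) is replaced by Rydh's theorem (\cite{Ryd}) that every quasi-coherent module on a quasi-compact quasi-separated algebraic stack is the directed union of its submodules of finite type.
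\end{proof}

One case remains open. We have not been able to decide whether every reduced quasi-separated scheme is tensorial. By Theorem \ref{image}, a counterexample would require a test scheme $Y$ which is not locally noetherian.

\end{document}
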